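\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Small order expansions for the regional fractional Laplacian]{Small order expansions for the eigenvalue problem of the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

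\begin{document}

\begin{abstract}
We expand the eigenvalues and eigenspaces of the regional fractional Laplacian $(-\Delta)^s_\Omega$ to all orders as $s\to0^+$, with factorial bounds for the remainders. This is done for every bounded open set on which the regional logarithmic Laplacian has discrete spectrum, and we characterize these sets. On convex sets and on $C^{1,\gamma}$ sets the expansions are Borel summable. They can diverge even on smooth convex domains, and the factorial bound is of optimal order.
\end{abstract}
\maketitle

\section{Introduction and main results}

The regional fractional Laplacian $(-\Delta)^s_\Omega$ on a bounded open set $\Omega\subset\R^N$ is associated with stable processes whose jumps are confined to $\Omega$, see \cite{BBC}. It is a nonlocal counterpart of the Neumann Laplacian. This paper is concerned with the dependence of its spectrum on the order $s$ near $s=0$.

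For the Dirichlet fractional Laplacian, the first order behavior of the eigenvalues was determined by Chen and Weth \cite{CW} and by Feulefack, Jarohs and Weth \cite{FJW}. The regional case is due to Temgoua and Weth \cite{TW}. Subsequent work on the dependence on $s$ includes the right differentiability of the first positive regional eigenvalue for $s\in(0,1)$ in \cite{T}, and the small order asymptotics of $s$-harmonic functions in \cite{JSW}. We are not aware of any result on the regional eigenvalues at $s=0$ beyond the first order.

We use the notation of \cite{TW}. For $s\in[0,1)$, let $\cD^s_\Omega$ be the self-adjoint operator in $L^2(\Omega)$ given by the form
\[
\cE_s(u,v)=\frac12\int_\Omega\int_\Omega\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy
\]
on its maximal domain $\mathbb H^s(\Omega)\subset L^2(\Omega)$. By Fubini's theorem, every $u\in C^\beta(\ov\Omega)$ with $\beta>2s$ lies in the operator domain, and
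\begin{equation}\label{Ds}
\cD^s_\Omega u(x)=\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy.
\end{equation}
The regional fractional and logarithmic Laplacians are
\[
(-\Delta)^s_\Omega=c_{N,s}\cD^s_\Omega,\qquad L^\Omega_\Delta=c_N\cD^0_\Omega,\qquad
c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)},\qquad c_N=\frac{\Gamma(\frac N2)}{\pi^{N/2}}.
\]
Their positive eigenvalues, in increasing order and with multiplicity, are denoted by $\mu_{n,s}$ and $\mu_{n,0}$, $n\in\N$. For Lipschitz sets, \cite[Theorem 1.3]{TW} states that $\mu_{n,s}=s\mu_{n,0}+o(s)$ and that normalized eigenfunctions converge uniformly along subsequences. On H\"older functions, $\cD^s_\Omega$ is a convergent power series in $s$ by \cite[Theorem 1.1]{TW}. It is therefore natural to ask whether the eigenvalues are convergent power series as well, and for which sets they can be expanded at all.

Our first result identifies the sets for which the limit problem has discrete spectrum.

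\begin{thm}\label{thm1}
Let $\Omega\subset\R^N$ be bounded and open. Then $L^\Omega_\Delta$ has compact resolvent if and only if
\begin{equation}\label{W}\tag{W}
\int_\Omega|x-y|^{-N}\,dy=\infty\qquad\text{for every }x\in\partial\Omega.
\end{equation}
In this case, $(-\Delta)^s_\Omega$ has compact resolvent for every $s\in(0,1)$.
\end{thm}

Gerontogiannis and Mesland \cite{GM} proved compactness on Ahlfors regular spaces. In our setting their hypothesis is the measure density condition
\begin{equation}\label{D}\tag{D}
|\Omega\cap B_r(x)|\ge c\,r^N\qquad\text{for }x\in\ov\Omega,\ 0<r\le1,
\end{equation}
which holds for Lipschitz sets and implies \eqref{W}. The cusp $\{0<x_N<\frac12,\ |x'|<x_N|\log x_N|^{-a}\}$ with $N\ge2$ and $a>0$ violates \eqref{D}, and it satisfies \eqref{W} exactly when $a(N-1)\le1$.

We say that a function $f$ with values in a Banach space $X$ has a \emph{Gevrey expansion} $\sum f_ks^k$ in $X$ if there are $A,s_0>0$ with
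\begin{equation}\label{gev}
\Big\|f(s)-\sum_{k<K}f_ks^k\Big\|_X\le A^{K+1}K!\,|s|^K\qquad\text{for all }K\ge0
\end{equation}
and $0<s\le s_0$. The expansion is \emph{Borel summable to $f$} if $B(t)=\sum f_kt^k/k!$ continues analytically along $[0,\infty)$, has at most exponential growth there, and $f(s)=s^{-1}\int_0^\infty e^{-t/s}B(t)\,dt$ for small $s>0$. Our main result is the following.

\begin{thm}\label{thm2}
Let $\Omega\subset\R^N$ be a bounded open set satisfying \eqref{W}, and let $n\in\N$. Let $E_s$ be the span of the eigenfunctions belonging to those $\mu_{j,s}$ for which $\mu_{j,0}=\mu_{n,0}$.
\begin{itemize}
\item[(i)] $\mu_{n,s}$ has a Gevrey expansion $\sum_{k\ge1}a_ks^k$ with $a_1=\mu_{n,0}$.
\item[(ii)] $E_0\subset C^\alpha(\ov\Omega)$ for every $\alpha<1$. For small $s$, the space $E_s$ has an $L^2$-orthonormal basis $e_1(s),\dots,e_d(s)$ with Gevrey expansions in $C(\ov\Omega)$, whose leading terms are an orthonormal basis of $E_0$.
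\item[(iii)] If \eqref{D} holds, these expansions hold in $C^\alpha(\ov\Omega)$ for every $\alpha\in(0,1)$, with $A$ and $s_0$ depending on $\alpha$.
\item[(iv)] If $\Omega$ is convex, or of class $C^{1,\gamma}$ for some $\gamma>0$, the $e_j(s)$ can be chosen as eigenfunctions, and the expansions in (i) and (iii) are Borel summable to $\mu_{n,s}$ and $e_j(s)$.
\end{itemize}
\end{thm}

In particular, on a Lipschitz set, every normalized eigenfunction for $\mu_{n,s}$ lies within $O(s)$ in $C^\alpha(\ov\Omega)$ of a normalized eigenfunction of $L^\Omega_\Delta$. This fails for $\alpha=1$, see Remark~\ref{endpoint}. Our last result shows that the series in (i) need not converge. Its coefficients satisfy $|a_k|^{1/k}=O(k)$, and this rate cannot be improved.

\begin{thm}\label{thm3}
Let $N\ge2$, and let $(\omega_k)$ be a positive sequence with $\omega_k/k\to0$. There is a uniformly convex $C^\infty$ domain $\Omega\subset\R^N$ such that $\mu_{1,0}$ is simple and the coefficients of $\mu_{1,s}$ satisfy
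\[
\limsup_{k\to\infty}\,|a_k|^{1/k}/\omega_k=\infty.
\]
In particular, $s\mapsto\mu_{1,s}$ need not extend analytically to a neighborhood of $0$.
\end{thm}

The domains are obtained by a category argument. We do not know whether the series diverges for a ball or an interval.

The main tool for Theorem~\ref{thm2} is a global H\"older estimate for the resolvent which is uniform in $s$ and admits complex $s$. For fixed $s>0$, boundary regularity was studied in \cite{F,FR}. For the logarithmic Laplacian of \cite{CW}, interior H\"older estimates were recently obtained by a different method in \cite{BRSS}. The fact that H\"older functions are smooth vectors for $\cD^0_\Omega$ appears in \cite{GM}. We combine our estimate with two classical devices: Ovsyannikov's iteration in a scale of Banach spaces, and the reduction process of Rellich and Kato \cite{K}.

Section~\ref{s2} contains a two-point estimate and the proof of Theorem~\ref{thm1}. The uniform bounds are derived in Section~\ref{s3}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~\ref{s4} and~\ref{s5}.

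\section{Preliminaries and proof of Theorem~\ref{thm1}}\label{s2}

A dilation of $\Omega$ by $t$ multiplies the eigenvalues of $\cD^s_\Omega$ by $t^{-2s}$. This does not affect our statements (see Lemma~\ref{class}), so we assume that $\Omega$ has diameter at most $1$. Then $\cE_s\ge\cE_0$. We write $\cD^s=\cD^s_\Omega$ and $C^\beta=C^\beta(\ov\Omega)$, with seminorm $[\cdot]_\beta$, and we put $\langle u,v\rangle=\int uv$. The positive eigenvalues of $\cD^s$ are denoted by $\lambda_{n,s}$. For complex $s$ we define $\cD^s$ by \eqref{Ds} and set
\[
\sigma=\Re s,\qquad k_s(z)=|z|^{-N-2s},\qquad m_s(x,r)=\int_{\Omega\setminus B_r(x)}k_s(x-y)\,dy,\qquad \kappa(r)=\min_{x\in\ov\Omega}m_0(x,r).
\]
By Dini's theorem, \eqref{W} is equivalent to $\kappa(r)\to\infty$ as $r\to0^+$. For $\eta\ge0$, we let $\cD^{s,\eta}$ be the operator \eqref{Ds} with the kernel $k^\eta_s(z)=\max\{|z|,\eta\}^{-N-2s}$.

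\begin{lemma}\label{two}
Let $I\subset(0,1)$ be a compact interval and $s_I=\frac14\operatorname{dist}(I,\{0,1\})$. There is $C_0=C_0(N,I)$ such that, for every bounded open set $\Omega$ of any diameter, $\beta\in I$, $|s|\le s_I$, $u\in C^\beta$ and $x,x'\in\ov\Omega$,
\[
\big|\cD^{s,\eta}u(x)-\cD^{s,\eta}u(x')-m_s(x,\bar r)(u(x)-u(x'))\big|\le C_0[u]_\beta\,r^\beta\,\bar r^{-2\sigma},
\]
where $r=|x-x'|>0$ and $\bar r=\max\{r,\eta\}$.
\end{lemma}

\begin{proof}
Write $k=k^\eta_s$. The set $B_{2r}(x)$ contributes at most $2[u]_\beta\int_{B_{3r}}|z|^\beta|k(z)|\,dz\le C[u]_\beta r^\beta\bar r^{-2\sigma}$ to the difference of the two integrals. Outside this ball, the difference of the integrands is
\[
(u(x)-u(x'))\,k(x-y)+(u(x')-u(y))\big(k(x-y)-k(x'-y)\big).
\]
The last bracket is $O(r|x-y|^{-N-1-2\sigma})$, and it vanishes if $|x-y|\le\eta/2$. So the second term has integral at most $C[u]_\beta r\bar r^{\beta-1-2\sigma}\le C[u]_\beta r^\beta\bar r^{-2\sigma}$. Finally, $\int_{\Omega\setminus B_{2r}(x)}k(x-y)\,dy=m_s(x,\bar r)+O(\bar r^{-2\sigma})$.
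\end{proof}

On $C^\beta$ we also use the weaker norm
\[
\|f\|_{*,\beta}=\|f\|_\infty+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\beta\,(1+m_0(x,|x-x'|))}.
\]
Since $m_0(x,r)\le C\log\frac1r$, we have $\|f\|_{C^\alpha}\le C_{\alpha,\beta}\|f\|_{*,\beta}$ for $\alpha<\beta$. Let $\beta,\beta-\eps\in I$ and $0<\eps\le2s_I$. Lemma~\ref{two} and the bound $|m_s(x,r)|\le r^{-2|s|}m_0(x,r)$ show that $\cD^s\in\cL(C^\beta,C^{\beta-\eps})$ is holomorphic for $|s|<\eps/2$, and that $\|\cD^su\|_{*,\beta-\eps}\le C\|u\|_{C^\beta}$ there. The Schwarz lemma then gives
\begin{equation}\label{loss}
\|(\cD^s-\cD^0)u\|_{*,\beta-\eps}\le C(N,I)\,\frac{|s|}{\eps}\,\|u\|_{C^\beta}\qquad\text{for }|s|<\eps/2.
\end{equation}

The necessity part of the next proof uses an iteration over shrinking balls, in the spirit of \cite{HKT}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume \eqref{W}. Discarding the pairs with $|x-y|<\delta$, we get $\cE_0(u,u)\ge\kappa(\delta)\|u\|_2^2-\langle K_\delta u,u\rangle$, where $K_\delta$ has a bounded kernel and is thus compact. If $u_j\rightharpoonup0$ in $\mathbb H^0(\Omega)$, then $\limsup\|u_j\|_2^2\le C/\kappa(\delta)$ for all small $\delta$. Hence $\mathbb H^0(\Omega)$, and with it $\mathbb H^s(\Omega)$, is compactly embedded in $L^2(\Omega)$.

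Conversely, suppose that the embedding of $\mathbb H^0(\Omega)$ is compact, but $0\in\partial\Omega$ and $\int_\Omega|y|^{-N}dy<\infty$. By compactness, for every $M$ there is $R>0$ with $\cE_0(\phi,\phi)\ge M\|\phi\|_2^2$ whenever $\phi$ vanishes outside $B_{2R}$. Put
\[
r_j=R(1+2^{-j}),\qquad \delta_j=r_j-r_{j+1},\qquad V_j=|\Omega\cap B_{r_j}|.
\]
We claim that $V_j\le4^{-Nj}V_0$ for all $j$ if $M$ is large. Suppose that this holds up to the index $j$. Let $0\le\phi\le1$ have Lipschitz constant $1/\delta_j$, equal $1$ on $B_{r_{j+1}}$ and vanish outside $B_{r_j}$. Then
\[
\cE_0(\phi,\phi)\le V_j\Big(C+\sup_{|x|<r_j}\int_\Omega\max\{|x-y|,\delta_j\}^{-N}dy\Big).
\]
The maximum is at least $|y|/5$ if $|y|\ge2R$. It is at least $\delta_i/2$ if $r_{i+1}\le|y|<r_i$ with $i<j$, and it is always at least $\delta_j$. So the integral is at most $5^N\int_\Omega|y|^{-N}dy+C\sum_{i\le j}V_i\delta_i^{-N}$. Since $V_0\le CR^N$, this is bounded independently of $j$ and $R$. Thus $MV_{j+1}\le C_*V_j$, and the choice $M=4^NC_*$ proves the claim. It follows that $|\Omega\cap B_R|=0$, a contradiction.
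\end{proof}

\section{Uniform bounds for weak solutions}\label{s3}

From now on we assume \eqref{W}. The first lemma adapts the proof of \cite[Theorem 1.4]{TW}.

\begin{lemma}\label{sup}
Let $s\in[0,1)$, $z\in\C$, $f\in L^\infty(\Omega)$ and $(\cD^s-z)u=f$. If $\kappa(\delta)\ge|z|+1$, then $\|u\|_\infty\le\|f\|_\infty+\delta^{-N-2}\|u\|_1$.
\end{lemma}

\begin{proof}
Let $c>0$ and $\phi=(|u|-c)^+u/|u|$. The map $u\mapsto\phi$ is Lipschitz and monotone on $\C=\R^2$. So the pairs with $|x-y|<\delta$ contribute nonnegatively to $\Re\cE_s(u,\bar\phi)$. Testing with $\bar\phi$ therefore gives
\[
c\int_\Omega|\phi|\le\int_\Omega\big(m_s(x,\delta)-|z|\big)|u||\phi|\le\big(\|f\|_\infty+\delta^{-N-2}\|u\|_1\big)\int_\Omega|\phi|.
\]
Hence $\phi=0$ whenever $c$ exceeds the asserted bound.
\end{proof}

The next proof sums a growth estimate of the type used in \cite{Si} over all scales, as in Wiener's criterion.

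\begin{lemma}\label{cont}
If $0<s<\frac12$ and both $u$ and $f=\cD^su$ are bounded, then $u\in C(\ov\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Fix $x_0\in\ov\Omega$ and put $\Omega_j=\Omega\cap B_{2^{-j}}(x_0)$, $A_j=\Omega_j\setminus\Omega_{j+1}$ and $M_j=\operatorname{ess\,sup}_{\Omega_j}u$. Let $0\le\phi\le1$ have Lipschitz constant $2^{j+3}$, equal $1$ on $\Omega_{j+3}$ and vanish outside $\Omega_{j+2}$. Then $|\cD^s\phi|\le C_s2^{2sj}$.

For $t>M_j-M_{j+3}$, put $w=u+t\phi-M_j$ and $\psi=w^+\chi_{\Omega_j}$. Then $\psi\in\mathbb H^s(\Omega)$ is nonzero and vanishes outside $\Omega_{j+2}$. Pairs of points in $\Omega_{j+1}$ contribute nonnegatively to $\cE_s(w,\psi)$, so
\[
\int_\Omega\psi(x)\int_{\Omega\setminus\Omega_{j+1}}(M_j-u(y))k_s(x-y)\,dy\,dx\le\cE_s(w,\psi)\le\big(\|f\|_\infty+C_st2^{2sj}\big)\int_\Omega\psi.
\]
We split the inner integral into the sets $A_i$, $i\le j$, and let $t\downarrow M_j-M_{j+3}$. This yields
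\[
2^{jN}\int_{A_j}(M_j-u)\le C\Big(M_j-M_{j+3}+\sum_{l=1}^j2^{-2sl}(M_{j-l}-M_j)+2^{-2sj}\|f\|_\infty\Big).
\]
The right side is summable in $j$, because $\sum_{j\ge l}(M_{j-l}-M_j)\le2l\|u\|_\infty$. Adding the same estimate for $-u$, we obtain $\sum_j2^{jN}|A_j|\operatorname{ess\,osc}_{\Omega_j}u<\infty$. Since $\sum_j2^{jN}|A_j|=\infty$ by \eqref{W}, the oscillation tends to zero.
\end{proof}

For the H\"older estimates, we let $s$ range over a set $S$ which depends on the geometry:
\begin{itemize}
\item[(A)] $S=\{0\}$, for general $\Omega$;
\item[(B)] $S=[0,s_0]$, if \eqref{D} holds;
\item[(C)] $S=\{0\}\cup\{s\in\C:\Re\frac1s>\frac1{s_0}\}$, if $\Omega$ is convex or of class $C^{1,\gamma}$.
\end{itemize}
In case (C), $S\setminus\{0\}$ is the open disc with diameter $(0,s_0)$.

\begin{lemma}\label{mass}
In each case and for every $L>0$, there are $r_0,s_0>0$ such that $|m_s(x,r)|\ge Lr^{-2\sigma}$ for $x\in\ov\Omega$, $0<r\le r_0$ and $s\in S$.
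\end{lemma}

\begin{proof}
Case (A) is \eqref{W}. In case (B) there is $q>1$ with $|\Omega\cap B_{qr}(x)\setminus B_r(x)|\ge r^N$ for $qr\le1$. Hence $m_s(x,r)\ge q^{-N}Jq^{-2sJ}r^{-2s}$ for $r\le q^{-J}$. We choose first $J$ large and then $s_0$ small.

In case (C), suppose first that $2|s|\log\frac1r\le1$. Then $\Re m_s(x,r)\ge\kappa(r)\cos1$ and $r^{-2\sigma}\le e$, which suffices. Now let $2|s|\log\frac1r>1$, and let $\Omega$ be convex. If $\ell(\omega)$ is the length of the ray in $\Omega$ from $x$ in the direction $\omega\in S^{N-1}$, then
\[
2s\,r^{2s}m_s(x,r)=\int_{\{\ell>r\}}\big(1-(r/\ell)^{2s}\big)\,d\omega.
\]
The integrand has real part at least $1-(r/\ell)^{2\sigma}\ge0$. For small $r$ we have $\ell\ge\sqrt r$ on a set of directions of measure at least $c(\Omega)>0$. On this set, $1-(r/\ell)^{2\sigma}\ge1-e^{-\sigma/(2|s|)}\ge\sigma/(4|s|)$. Therefore
\[
r^{2\sigma}|m_s(x,r)|\ge\frac c8\,\Re\frac1s\ge\frac c{8s_0}.
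\]

If $\Omega$ is of class $C^{1,\gamma}$, let $H$ be the inner tangent half-space at a boundary point $\hat x$ nearest to $x$. On $\Omega\triangle H$ we have $|y-\hat x|\le2|y-x|$, and $|(\Omega\triangle H)\cap B_\rho(\hat x)|\le C\rho^{N+\gamma}$. Hence
\begin{equation}\label{half}
\int_{(\Omega\triangle H)\cap B_1(x)}|x-y|^{-N}dy\le C.
\end{equation}
So replacing $\Omega$ by the convex set $H\cap B_1(x)$ changes $m_s(x,r)$ by $O(r^{-2\sigma})$, and the previous bound applies.
\end{proof}

\begin{prop}\label{res}
Let $\Gamma\subset\C$ be a circle disjoint from the spectrum of $\cD^0$, and let $\beta\in(0,1)$. In each of the cases (A)--(C), if $s_0$ is small, then the equation $(\cD^s-z)u=f$ has a unique solution $u=R_s(z)f\in C^\beta$ for all $f\in C^\beta$, $s\in S$ and $z\in\Gamma$. The operators $R_s(z)$ are uniformly bounded on $C^\beta$, and in case (C) they are holomorphic in $s\ne0$. Moreover,
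\begin{equation}\label{gain}
\|R_0(z)f\|_{C^\beta}\le C\|f\|_{*,\beta},
\end{equation}
uniformly for $z\in\Gamma$ and $\beta$ in a compact interval $I\subset(0,1)$.
\end{prop}

\begin{proof}
Take $L=2\max_\Gamma|z|+4C_0+2|B_1|+1$ in Lemma~\ref{mass}, and let $0\le\eta\le r_0$. Let $u\in C^\beta$ and $f=(\cD^{s,\eta}-z)u$. For $r=|x-x'|\le r_0$ we have $|m_s(x,\bar r)-z|\ge\frac12|m_s(x,\bar r)|\ge2C_0\bar r^{-2\sigma}$. Lemma~\ref{two} gives
\[
\frac{|u(x)-u(x')|}{r^\beta}\le\frac{2|f(x)-f(x')|}{r^\beta|m_s(x,\bar r)|}+\frac12[u]_\beta,
\]
and therefore
\begin{equation}\label{apriori}
[u]_\beta\le4\sup_{r\le r_0}\frac{|f(x)-f(x')|}{r^\beta|m_s(x,\bar r)|}+\frac4{r_0}\|u\|_\infty.
\end{equation}

We claim that $\|u\|_{C^\beta}\le C\|f\|_{C^\beta}$ if $s_0$ and $\eta$ are small. Otherwise there are $s_j\to0$, $\eta_j\to0$, $z_j\to z\in\Gamma$ and $u_j$ with $\|u_j\|_{C^\beta}=1$ and $\|f_j\|_{C^\beta}\to0$. By \eqref{apriori}, a subsequence converges uniformly to some $u\in C^\beta\setminus\{0\}$. Dominated convergence gives $\cD^0u=zu$, a contradiction. The case $\eta=0$ of the claim yields uniqueness.

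For $\eta>0$, the operator $\cD^{s,\eta}-z$ is the sum of a compact operator on $C^\beta$ and multiplication by the Lipschitz function
\[
m_s(x,\eta)+\eta^{-N-2s}|\Omega\cap B_\eta(x)|-z.
\]
This function has no zeros by the choice of $L$. So the operator has index zero, and it is invertible by the claim. Its inverse is uniformly bounded and holomorphic in $s$. As $\eta\to0$, the solutions converge uniformly to a solution of $(\cD^s-z)u=f$, by the Arzel\`a--Ascoli theorem and uniqueness. The bound passes to the limit, and so does holomorphy, by Vitali's theorem. Finally, \eqref{gain} follows from \eqref{apriori} with $s=\eta=0$, Lemma~\ref{sup} and the $L^2$ bound for the resolvent.
\end{proof}

\begin{cor}\label{conv}
The eigenfunctions of $\cD^0$ belong to $C^\beta$ for all $\beta<1$, and $\lambda_{n,s}\to\lambda_{n,0}$ as $s\to0^+$ for every $n$.
\end{cor}

\begin{proof}
The spectral projection $-\frac1{2\pi i}\oint_\Gamma R_0(z)\,dz$ has finite rank and preserves the dense subspace $C^\beta$. So its range lies in $C^\beta$. Consequently $\cE_s\to\cE_0$ on the span of finitely many eigenfunctions of $\cD^0$. Since also $\cE_s\ge\cE_0$, the min-max principle gives the second claim.
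\end{proof}

For small $s\ge0$, the circle $\Gamma$ thus keeps a positive distance from the spectrum of $\cD^s$. We write $R_s(z)$ also for the resolvent in $L^2(\Omega)$, which agrees with the operator of Proposition~\ref{res} when both are defined. By Lemmas~\ref{sup} and~\ref{cont}, it is uniformly bounded on $C(\ov\Omega)$ under \eqref{W} alone.

\section{Expansions of eigenvalues and eigenfunctions}\label{s4}

In this section, $S$ is either $[0,s_0]$ or the set in (C), and $s_0$ may be decreased finitely many times. For a complex Banach space $X$, let $\cG(X)$ be the class of functions $f:S\to X$ which satisfy \eqref{gev} on $S$ and, in case (C), are holomorphic on $S\setminus\{0\}$. We use the Nevanlinna--Sokal theorem \cite{So}: \emph{in case (C), the expansion of every $f\in\cG(X)$ is Borel summable to $f$.} In particular, $f=0$ if all its coefficients vanish. The vector-valued statement follows from the scalar one by applying linear functionals.

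\begin{lemma}\label{class}
A bounded function $f:S\to X$ satisfies \eqref{gev} if and only if there are $c,C>0$ and, for each $K\ge1$, a holomorphic function $f^K$ on $\{|s|<c/K\}$ with
\begin{equation}\label{crit}
\|f^K\|\le C,\qquad\|f(s)-f^K(s)\|\le C(K|s|/c)^K\quad\text{for }s\in S,\ |s|<c/K.
\end{equation}
One can arrange that $\|f^K(s)-f(0)\|\le C|s|$. The classes $\cG$ are stable under composition with maps holomorphic near $f(0)$, hence under products, and under division by $s$ if $f(0)=0$.
\end{lemma}

\begin{proof}
Given \eqref{gev}, take the partial sums for $f^K$ and let $c$ be small. Conversely, \eqref{crit} shows that the $k$-th Taylor coefficient $f_k$ of $f^K$ is independent of $K>k$. Cauchy's estimate gives $\|f_k\|\le C(K/c)^k$. The remainder in \eqref{gev} is then at most $C'K(K|s|/c)^K$. For $|s|<c/K$ this follows from the Schwarz lemma, and for $|s|\ge c/K$ from the triangle inequality. For a composition $F\circ f$, use $F\circ f^K$ in \eqref{crit}. The claim on division follows from \eqref{gev}.
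\end{proof}

\begin{prop}\label{resexp}
Let $\Gamma$ be as above and $0<\alpha<\beta<1$. Let $X=C(\ov\Omega)$ and $S=[0,s_0]$, or let $X=C^\alpha$ in case (B) or (C). Then $s\mapsto R_s(z)$ belongs to $\cG(\cL(C^\beta,X))$, uniformly in $z\in\Gamma$.
\end{prop}

\begin{proof}
Put $I=[\alpha,\beta]$, $\eps_0=\min\{2s_I,\frac{\beta-\alpha}2\}$, $\eps=\eps_0/K$ and $\beta_j=\beta-j\eps$. For $|s|<\eps/2$ and $j<K$, the operator $T=-(\cD^s-\cD^0)R_0(z)$ maps $C^{\beta_j}$ to $C^{\beta_{j+1}}$ and is holomorphic in $s$. By \eqref{loss} and \eqref{gain},
\[
\|Tf\|_{*,\beta_{j+1}}\le CK|s|\,\|f\|_{*,\beta_j},\qquad\text{so}\qquad\|T^jf\|_{*,\beta-\eps_0}\le(CK|s|)^j\|f\|_{C^\beta}\quad\text{for }j\le K.
\]
Hence $R^K=R_0(z)\sum_{j<K}T^j$ is holomorphic and uniformly bounded in $\cL(C^\beta,C^\alpha)$ for $|s|<c/K$. We have $(\cD^s-z)R^Kf=f-T^Kf$, that is, $R_s(z)f-R^Kf=R_s(z)T^Kf$. As $R_s(z)$ is uniformly bounded on $X$, this gives \eqref{crit}.
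\end{proof}

\begin{lemma}\label{rellich}
Let $H\in\cG(\C^{d\times d})$ be real symmetric for real $s$. Then its ordered eigenvalues agree, for small $s\ge0$, with functions in $\cG(\C)$. In case (C), $H$ is diagonalized by a matrix in $\cG(\C^{d\times d})$ which is orthogonal for real $s$.
\end{lemma}

\begin{proof}
We use induction on $d$. After subtracting $d^{-1}\operatorname{tr}H$ times the identity, we may assume that $H$ is traceless. Suppose that all coefficients of $H$ vanish, which is the case if $d=1$. Then the eigenvalues satisfy \eqref{gev} with zero coefficients, and $H=0$ in case (C).

Otherwise $H=s^q\tilde H$, where $\tilde H\in\cG$ and $\tilde H(0)$ has at least two distinct eigenvalues. For each of them, let $P(s)$ be the corresponding Riesz projection of $\tilde H(s)$, and let the columns of $V_0$ be a real orthonormal basis of the range of $P(0)$. By Lemma~\ref{class}, $V=PV_0(V_0^TPV_0)^{-1/2}$ lies in $\cG$. For real $s$, its columns are an orthonormal basis of the range of $P(s)$. The induction hypothesis applies to the smaller matrices $V^T\tilde HV$. Their spectra stay separated, and in a fixed order, for small $s\ge0$.
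\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\Gamma$ enclose $\lambda_{n,0}$ and no other eigenvalue of $\cD^0$. Let $\xi_1,\dots,\xi_d$ be a real orthonormal basis of $E_0$. These functions lie in every $C^\beta$, $\beta<1$, by Corollary~\ref{conv}. Put
\[
\Pi_s=-\frac1{2\pi i}\oint_\Gamma R_s(z)\,dz,\qquad\Pi'_s=-\frac1{2\pi i}\oint_\Gamma zR_s(z)\,dz.
\]
For small $s\ge0$, $\Pi_s$ is the orthogonal projection onto $E_s$, and $\Pi'_s=\cD^s\Pi_s$. By Proposition~\ref{resexp}, the functions $\Pi_s\xi_i$ and $\Pi'_s\xi_i$ belong to $\cG(X)$. Define the matrices $G=(\langle\Pi_s\xi_i,\xi_j\rangle)$ and $G'=(\langle\Pi'_s\xi_i,\xi_j\rangle)$. Since $G(0)$ is the identity, Lemma~\ref{class} shows that
\[
e_j(s)=\sum_i(G^{-1/2})_{ij}\,\Pi_s\xi_i\quad\text{and}\quad H=G^{-1/2}G'G^{-1/2}
\]
are of class $\cG$. For real $s$, the $e_j(s)$ are an orthonormal basis of $E_s$, and $H$ is the matrix of $\cD^s$ in this basis. This proves (ii) and (iii). Lemma~\ref{rellich} gives $\lambda_{n,s}\in\cG(\C)$, and (i) follows because $c_{N,s}=c_Ns+O(s^2)$ is holomorphic near $0$. In case (C), we change the basis by the matrix from Lemma~\ref{rellich}. Then (iv) follows from the Nevanlinna--Sokal theorem.
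\end{proof}

\begin{remark}\label{unif}
Let $\Omega$ have diameter less than $1$, and let $\Omega'=(\mathrm{id}+V)\Omega$, where $V$ has small Lipschitz constant $\eps$. A change of variables gives $\kappa_{\Omega'}(r)\ge\frac12\kappa_\Omega(2r)$ and $\lambda_{j,s}(\Omega')=(1+O(\eps))\lambda_{j,s}(\Omega)$, uniformly in $j$ and $s$. Suppose that $\lambda_{n,0}(\Omega)$ is simple. The constants in the above proof, with $X=C(\ov\Omega)$, depend only on $N$, $\Gamma$, a lower bound for $\kappa$, and the distance of $\Gamma$ from the spectra. So $A$ and $s_0$ in (i) can be chosen uniformly for all such $\Omega'$. By induction on $k$, each coefficient $a_k(\Omega')$ is then a uniform limit, as $s\to0^+$, of continuous functions of $V$. Hence it is continuous with respect to the Lipschitz norm of $V$.
\end{remark}

\begin{remark}\label{endpoint}
Let $\Omega=(0,1)$. The eigenfunctions of $\cD^0$ are the Legendre polynomials, with eigenvalues $2\sum_{j\le n}1/j$, see \cite{Tu,GM}. So, up to a constant factor, the eigenfunction for $n=1$ is $x-\frac12+sv+O(s^2)$ in $C^{1/2}$. We show that $v$ is not Lipschitz, so that the rate $O(s)$ fails in the Lipschitz norm.

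Suppose that $v$ is Lipschitz. Since $\cD^sx=(x^{1-2s}-(1-x)^{1-2s})/(1-2s)$, the terms of order $s$ in the eigenvalue equation give $\cD^0v(x)-\cD^0v(0)=2x\log x+O(x)$ near $0$. Put $x=e^{-t}$ and $I(t)=\int_x^1(v(y)-v(0))y^{-2}dy$. Splitting the integrals at $y=2x$ shows that the left side equals $x(tI'-I+O(1))$. Thus $(I/t)'=-2/t+O(t^{-2})$, which contradicts $I=O(t)$.
\end{remark}

\section{Divergence of the expansions and proof of Theorem~\ref{thm3}}\label{s5}

Let $N\ge2$ and $x=(x',x_N)$. The words symmetric, even and odd refer to the reflection $\bar x=(-x_1,x_2,\dots,x_N)$, and $\Omega_+=\Omega\cap\{x_1>0\}$. The proof rests on the fact that, at a boundary point, the leading part of $m_s(x,e^{-t})$ vanishes at $s=\pi i/t$. A deformation of the boundary at the scale $e^{-t}$ therefore produces an approximate pole of the eigenvalue near this value of $s$.

If $\Omega$ is symmetric and $u$ is real and odd, then
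\[
\cE_0(u,u)=\int_{\Omega_+}\int_{\Omega_+}\big[(u(x)-u(y))^2k_0(x-y)+(u(x)+u(y))^2k_0(x-\bar y)\big]\,dx\,dy.
\]
Here $k_0(x-y)>k_0(x-\bar y)$. Comparing $u$ with $\operatorname{sgn}(x_1)|u|$, we see that \emph{an odd minimizer of the Rayleigh quotient does not change sign in $\Omega_+$}.

\begin{lemma}\label{base}
There is a symmetric ellipsoid $\Omega_*$ for which $\lambda_{1,0}$ is simple, with eigenfunction $x_1$.
\end{lemma}

\begin{proof}
Let $\Omega=\{\sum q_jx_j^2<1\}$, and let $\ell(\omega)$ be as in Lemma~\ref{mass}. The numbers $\ell(\omega)$ and $-\ell(-\omega)$ are the roots of a quadratic equation, with sum $-2\sum q_jx_j\omega_j/\sum q_j\omega_j^2$. Hence
\[
\cD^0x_i=-\int_{S^{N-1}}\omega_i\ell(\omega)\,d\omega=\nu_ix_i,\qquad\nu_i=\int_{S^{N-1}}\frac{q_i\omega_i^2}{\sum_jq_j\omega_j^2}\,d\omega.
\]
For the unit ball, $\nu_i=|B_1|$. By the sign property, this is the lowest odd eigenvalue.

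Suppose that $u$ is an eigenfunction on the unit ball, orthogonal to the affine functions, with eigenvalue at most $|B_1|$. By the sign property, its odd part with respect to every hyperplane through $0$ vanishes. So $u$ is radial. By Poisson's formula, the mean of $|x-y|^{-N}$ over $|y|=\varrho$ is $\max\{|x|,\varrho\}^{2-N}/\big||x|^2-\varrho^2\big|>1$. Therefore $\cE_0(u,u)>\frac12\iint(u(x)-u(y))^2=|B_1|\|u\|_2^2$, a contradiction.

Thus $\lambda_{N+1,0}>|B_1|$ for the ball. Now take $q_1$ slightly less than $q_2=\dots=q_N$. Then $\nu_1<\nu_2=\dots=\nu_N$, and by continuity these are still the first $N$ positive eigenvalues.
\end{proof}

We scale $\Omega_*$ to have diameter less than $1$. Consider the Fr\'echet space of smooth vector fields $W$ supported in $\ov{B_2}$ which commute with the reflection. Let $\cU$ be a small open $C^2$-neighborhood of $0$ in this space. For $W\in\cU$, the domain $\Omega_W=(\mathrm{id}+W)\Omega_*$ is smooth, symmetric, uniformly convex and of diameter less than $1$. Moreover, $\lambda_{1,0}(\Omega_W)$ is simple and has an odd eigenfunction. This follows from the continuity of the min-max values, in $L^2$ and in the subspace of odd functions.

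We now fix $\Omega=\Omega_W$. After a translation within $\{x_1=0\}$, we have $0\in\partial\Omega$ and $\Omega\subset\{x_N>0\}$. For small $s\ge0$, we write $\lambda=\lambda_{1,s}$ and $u=e_1(s)$, which is odd. We denote by $\Pi$ the projection onto $u$, and by
\[
R=\frac1{2\pi i}\oint_\Gamma\frac{R_s(z)}{z-\lambda}\,dz
\]
the reduced resolvent. It satisfies $R(\cD^s-\lambda)=1-\Pi$ and is uniformly bounded on $L^2(\Omega)$ and on $C(\ov\Omega)$. The classes $\cG$ are taken with $S=[0,s_0]$.

\begin{lemma}\label{tang}
There is $p\in\cG(\C)$ with $p(0)\ne0$ such that $w=u-p(s)x_1$ satisfies
\begin{equation}\label{w}
|w(x)-w(y)|\le C(|x|+|y|)\,|x-y|^{1/2}\qquad\text{for }x,y\in\ov\Omega,\ 0\le s\le s_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a smooth compactly supported vector field tangent to $\partial\Omega$, with $Y(0)=(1,0,\dots,0)$. Let $\Psi_\tau$ be its flow, $J_\tau=\det D\Psi_\tau$ and $u^\tau=u\circ\Psi_\tau$. A change of variables gives $(\cD^s-\lambda)u^\tau=-\tau C_\tau u^\tau$, where $C_\tau$ is an operator of the form \eqref{Ds} with the kernel
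\[
\tau^{-1}\big[k_s(\Psi_\tau x-\Psi_\tau y)J_\tau(y)-k_s(x-y)\big].
\]
This kernel is $O(|x-y|^{-N-2\sigma})$, and its gradient in $x$ is $O(|x-y|^{-N-1-2\sigma})$. The splitting in the proof of Lemma~\ref{two} shows that $C_\tau:C^{7/8}\to C^{3/4}$ is uniformly bounded for small $|s|$ and $|\tau|$. The operator $\hat C$ obtained for $\tau\to0$ is holomorphic in $s$.

We have $u^\tau=c_\tau u-\tau RC_\tau u^\tau$ with $c_\tau=\langle u^\tau,u\rangle$. Taking $L^2$-norms gives $c_\tau^2=1-\tau\int u^2\operatorname{div}Y+O(\tau^2)$. Hence $(u^\tau-u)/\tau$ converges uniformly to
\[
Yu=-R\hat Cu-\tfrac12\Big(\int_\Omega u^2\operatorname{div}Y\Big)u.
\]
By Theorem~\ref{thm2}(iii) and Proposition~\ref{resexp}, $Yu\in\cG(C^{1/2})$. Put $p(s)=Yu(0)$.

Near $0$ we may write $x=\Psi_{\tau(x)}\pi(x)$, where $\tau$ and $\pi$ are smooth, $\pi(x)\in\{x_1=0\}$ and $\tau(x)=x_1+O(|x|^2)$. Since $u$ is odd, $u(\pi(x))=0$. Integrating along the flow gives $u=\tau U$, where $U$ is bounded in $C^{1/2}$ and $U(0)=p$. Thus $w=\tau(U-p)+p(\tau-x_1)$, which gives \eqref{w} near $0$. For other pairs of points, \eqref{w} follows from the $C^{1/2}$ bound for $u$.

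Finally, let $s=0$ and suppose that $p(0)=0$, so that $u=w$. We may assume that $u\ge0$ in $\Omega_+$. Take $x\in\Omega$ with $r=|x|\le2x_1$ small. The equation at $x$ and \eqref{w} give
\[
\int_{\Omega_+\setminus B_{2r}}u(y)\big(k_0(x-y)-k_0(x-\bar y)\big)\,dy=\int_{\Omega\setminus B_{2r}}u(y)k_0(x-y)\,dy=O(r^{3/2}|\log r|).
\]
But $k_0(x-y)-k_0(x-\bar y)\ge2Nx_1y_1$, so the left side is at least $cr$. This is a contradiction.
\end{proof}

Let $t$ be large, $\rho=e^{-t}$, $\Omega_\rho=\rho^{-1}\Omega$ and $\langle x\rangle=2+|x|$. Constants are independent of $t$ and $s$ from now on. We only consider $|s|\le5/t$, so that $r^{|s|}$ is bounded for $1\le r\le3e^t$. For functions on $\ov{\Omega_\rho}$, we put
\[
\|h\|_{Z^\beta}=\sup\langle x\rangle^{N/2+\beta}|h(x)|+[h]_\beta,\qquad\cB=\rho^{-2s}\cD^s_{\Omega_\rho}-m,\qquad m=m_s(0,\rho).
\]
Thus $\cB$ is the operator $\cD^s_\Omega-m$ in dilated coordinates. Note that $\|h\|_2\le C\|h\|_{Z^{1/8}}$.

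\begin{lemma}\label{iter}
If $j\ge1$ and $|s|\le\min\{\frac5t,\frac1{32j}\}$, then $\|\cB^jh\|_{Z^{1/8}}\le(Cj)^j\|h\|_{Z^{1/4}}$.
\end{lemma}

\begin{proof}
It suffices to show that $\|\cB h\|_{Z^{\beta-\eps}}\le C/\eps$ if $\|h\|_{Z^\beta}=1$, where $\beta,\beta-\eps\in[\frac18,\frac14]$ and $|s|\le\eps/4$. We then take $\eps=1/(8j)$. Let $\tilde m(x,r)$ denote the function $m_s(x,r)$ of the set $\Omega_\rho$, and let $a=\frac N2+\beta<N$. We have
\begin{align*}
\rho^{2s}\cB h(x)={}&\int_{\Omega_\rho\cap B_1(x)}(h(x)-h(y))k_s(x-y)\,dy+\big(\tilde m(x,1)-\tilde m(0,1)\big)h(x)\\
&-\int_{\Omega_\rho\setminus B_1(x)}h(y)k_s(x-y)\,dy.
\end{align*}
In the first term we use $|h(x)-h(y)|\le C\min\{|x-y|^\beta,\langle x\rangle^{-a}\}$. In the second, $|\tilde m(x,1)-\tilde m(0,1)|\le C\log\langle x\rangle$, as one sees by splitting at $|y|=2\langle x\rangle$. In the third we treat $|y|\le|x|/2$ and $|y|>|x|/2$ separately. Each term is at most $C\langle x\rangle^{-a}\log\langle x\rangle\le C\eps^{-1}\langle x\rangle^{-a+\eps}$.

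For $r=|x-x'|\le1$, Lemma~\ref{two} gives
\[
|\cB h(x)-\cB h(x')|\le C\big(r^{-2|s|}\log\tfrac1r+\log\langle x\rangle\big)|h(x)-h(x')|+Cr^{\beta-2|s|}.
\]
Since $|h(x)-h(x')|\le C\min\{r^\beta,\,r^{\beta-\eps}\langle x\rangle^{-\eps}\}$, this is at most $C\eps^{-1}r^{\beta-\eps}$. For $r>1$ the bound for $|\cB h|$ suffices.
\end{proof}

Next we choose the deformations. We need even functions $\psi_1,\psi_2\in C_c^\infty(\R^{N-1})$ with mean zero and disjoint supports such that
\begin{equation}\label{pair}
\int_{\R^{N-1}}\xi_1^2|\xi|^{-3}\,\hat\psi_1\,\ov{\hat\psi_2}\,d\xi\ne0.
\end{equation}
Fix any such $\psi_1\ne0$, and define the even function $F$ by $\hat F=\xi_1^2|\xi|^{-3}\hat\psi_1$. If no $\psi_2$ existed, $F$ would be constant outside a ball. By the Riemann--Lebesgue lemma, $F$ would have compact support. Then $|\tau|^{-1}\hat\psi_1(\tau\omega)$ would be analytic at $\tau=0$ whenever $\omega_1\ne0$, which forces $\psi_1=0$.

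After a dilation, we extend the $\psi_i$ to even functions $\varphi_i\in C_c^\infty(B_1)$ with disjoint supports and $\varphi_i(x',0)=\psi_i(x')$. For $\eps=(\eps_1,\eps_2)$, we put
\[
v_i(x)=\rho\,\varphi_i(x/\rho),\qquad\Phi_\eps(x)=\big(x',\,x_N+\eps_1v_1(x)+\eps_2v_2(x)\big),\qquad\Lambda(\eps;s)=\lambda_{1,s}(\Phi_\eps\Omega).
\]
We also set $U=\{\zeta\in\C:|\zeta|<5,\ |\zeta\pm\pi i|>\frac12\}$.

\begin{prop}\label{model}
The function $\Lambda(\cdot\,;s)$ extends holomorphically to a bidisc around $0$, whose size and bound are independent of $t$ and $s\in[0,1/t]$. There are $c>0$ and uniformly bounded holomorphic functions $M_t$ on $U$ such that
\begin{gather}
\big|\rho^{-N-2}\partial_{\eps_1}\partial_{\eps_2}\Lambda(0;\zeta/t)-M_t(\zeta)\big|\le Ce^{-ct}\qquad\text{for }\zeta\in[0,1],\label{Ma}\\
\lim_{t\to\infty}t\oint_{|\zeta-\pi i|=1}M_t(\zeta)\,d\zeta\ne0.\label{Mb}
\end{gather}
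\end{prop}

\begin{proof}
\emph{Step 1: the second variation.} Let $s\in[0,1/t]$ and $J_\eps=\det D\Phi_\eps=1+\sum\eps_i\partial_Nv_i$. Pulled back to $\Omega$, the eigenvalue problem reads $\mathfrak a=\Lambda\mathfrak b$. Here $\mathfrak a$ is the form $\cE_s$ with the kernel $k_s(\Phi_\eps x-\Phi_\eps y)J_\eps(x)J_\eps(y)$, and $\mathfrak b(f,g)=\int fgJ_\eps$. The quotient of this kernel and $k_s(x-y)$ is holomorphic in $\eps$ and equals $1+O(|\eps|)$, uniformly, because $\nabla v_i$ is bounded. So the resolvent on $\Gamma$ is given by a Neumann series, and the first claim follows from \cite[Chapter VII]{K}.

Let subscripts denote derivatives at $\eps=0$. The equation $\cD^su=\lambda u$ gives $(\mathfrak a_i-\lambda\mathfrak b_i)(u,\cdot)=\langle g_i,\cdot\rangle$, where
\[
g_i(x)=\int_\Omega(u(x)-u(y))q_i(x,y)\,dy,\qquad q_i(x,y)=\partial_{y_N}\big[(v_i(y)-v_i(x))k_s(x-y)\big].
\]
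We normalize the perturbed eigenfunction by $\langle u_\eps,u\rangle=1$. Differentiating once gives $\Lambda_i=\langle g_i,u\rangle$ and $u_i=-Rg_i$. Differentiating again, and using $\mathfrak b_{12}=0$, we get
\begin{equation}\label{second}
\Lambda_{12}=\mathfrak a_{12}(u,u)-\Lambda_1\mathfrak b_2(u,u)-\Lambda_2\mathfrak b_1(u,u)-2\langle g_1,Rg_2\rangle.
\end{equation}

\emph{Step 2: the contribution of $w$.} We drop the index $i$ and write $g=p\tilde g+g^w$, where $\tilde g$ and $g^w$ are obtained by replacing $u$ with $x_1$ and $w$. We claim that
\begin{equation}\label{gw}
|g^w(x)|\le C\rho^{3/2}\langle x/\rho\rangle^{1/2-N},\qquad\text{so that}\qquad\|g^w\|_2\le C\rho^{(N+3)/2}.
\end{equation}
Let first $|x|\le2\rho$. Since $|q|\le Ck_s(x-y)$, the set $\{|y|\le4\rho\}$ contributes $O(\rho^{3/2})$ by \eqref{w}. For $|y|>4\rho$ we have $q=v(x)\partial_Nk_s(x-y)$. By oddness, $\int_{\Omega\setminus B_{4\rho}}w(y)\partial_Nk_s(-y)\,dy=0$. So this region contributes at most
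\[
C\rho\int_{|y|>4\rho}\big(\rho^{3/2}|y|^{-N-1}+\rho\,|y|^{3/2-N-2}\big)\,dy\le C\rho^{3/2}.
\]
Let now $|x|>2\rho$. Then $q(x,\cdot)$ is supported in $B_\rho$ and is $O(|x|^{-N})$. Let $\nu$ be the outer normal. Since $\psi_i$ has mean zero and $y_N=O(|y'|^2)$ on $\partial\Omega$ near $0$,
\begin{equation}\label{mom}
\int_{\partial\Omega}v\,\nu_N\,dS=O(\rho^{N+1}).
\end{equation}
Hence $\int_\Omega q\,dy=\int_{\partial\Omega}v(y)k_s(x-y)\nu_N\,dS=O(\rho^{N+1}|x|^{-N-1})$. Together with $|w(x)|\le C|x|^{3/2}$, this gives $|g^w(x)|\le C\rho^{N+1}|x|^{1/2-N}$, and \eqref{gw} follows.

\emph{Step 3: the contribution of $x_1$.} By the divergence theorem, $\tilde g(x)=\rho^{1-2s}h(x/\rho)$ with
\[
h(x)=\int_{\partial\Omega_\rho}(x_1-y_1)(\varphi(y)-\varphi(x))k_s(x-y)\nu_N(y)\,dS(y).
\]
This function is holomorphic in $s$. For complex $|s|\le5/t$ we have
\begin{equation}\label{h}
|h(x)|\le C\langle x\rangle^{-N},\qquad\|h\|_{Z^{1/4}}\le C.
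\end{equation}
Indeed, for $|x|\ge2$ the gradient of $h$ is bounded, and \eqref{mom} gives $|h|\le C(|x|^{-N}+\rho|x|^{1-N})\le C|x|^{-N}$. Let $|x|\le3$. The integrand is $O(|x-y|^{2-N-2\sigma})$ and its gradient in $x$ is $O(|x-y|^{1-N-2\sigma})$. So the integral over $|y|\le4$ is bounded in $C^{1/2}$. The rest equals $-\varphi(x)\int_{|y|>4}(x_1-y_1)k_s(x-y)\nu_N\,dS$. The last integral vanishes at $x=0$ by symmetry, and its tail beyond $|y|=T\ge4$ has gradient $O(1/T)$. This proves \eqref{h}.

The tail bound also allows us to let $t\to\infty$. The term containing $\varphi(x)$ tends to zero by oddness. So for $x_N>0$, and uniformly in $|s|\le5/t$,
\[
h_i(x)\to h_i^0(x)=-\int_{\R^{N-1}}\frac{(x_1-y_1)\psi_i(y')}{|x-(y',0)|^N}\,dy'.
\]
The Fourier transform of $h_i^0$ in $x'$ is a fixed nonzero multiple of $\xi_1|\xi|^{-1}e^{-|\xi|x_N}\hat\psi_i$. By \eqref{pair}, \eqref{h} and dominated convergence,
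\begin{equation}\label{b}
\langle h_1,h_2\rangle\to b:=\int_{\{x_N>0\}}h_1^0h_2^0\,dx\ne0.
\end{equation}

We return to \eqref{second}. The kernel of $\mathfrak a_{12}$ vanishes unless one point lies in $\operatorname{supp}v_1$ and the other in $\operatorname{supp}v_2$. For such pairs, $|x-y|$ is comparable to $\rho$. By \eqref{w},
\[
\mathfrak a_{12}(u,u)=\rho^{N+2}\big(p^2\Theta_t(s)+O(\rho^{1/2})\big),\qquad\Theta_t(s):=\rho^{-N-2}\mathfrak a_{12}(x_1,x_1).
\]
The function $\Theta_t$ is entire, and it is uniformly bounded for $|s|\le5/t$. Moreover, $\mathfrak b_i(u,u)=O(\rho^{N+2})$ and $|\Lambda_i|\le\|g_i\|_2\le C\rho^{N/2+1}$. Let $\tilde R$ and $\tilde\Pi$ denote $R$ and $\Pi$ in dilated coordinates. By \eqref{gw} we obtain, for $s\in[0,1/t]$,
\begin{equation}\label{red}
\rho^{-N-2}\Lambda_{12}=p^2\big(\Theta_t(s)-2\rho^{-4s}\langle h_1,\tilde Rh_2\rangle\big)+O(\rho^{1/2}).
\end{equation}

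\emph{Step 4: the pole.} Put $s=\zeta/t$. By \eqref{half}, uniformly for $|\zeta|\le5$,
\[
m=t\,\mathfrak m(\zeta)+O(1),\qquad\mathfrak m(\zeta)=\frac{|S^{N-1}|}4\cdot\frac{e^{2\zeta}-1}\zeta.
\]
The only zeros of $\mathfrak m$ in this disc are the simple zeros $\pm\pi i$. Hence $|m|\ge ct$ on $U$.

Let $J=\lfloor\delta t\rfloor$ with a small fixed $\delta>0$. For $\zeta\in[0,1]$, iteration of the identity $\tilde R(\cB+m-\lambda)=1-\tilde\Pi$ gives
\[
\tilde Rh_2=\sum_{j<J}\frac{(-1)^j(1-\tilde\Pi)\cB^jh_2}{(m-\lambda)^{j+1}}+\frac{(-1)^J\tilde R\cB^Jh_2}{(m-\lambda)^J}.
\]
If $\delta$ is small, Lemma~\ref{iter} bounds the $L^2$-norm of the $j$-th term by $C2^{-j}$, and that of the remainder by $C2^{-J}$. By \eqref{h}, $\|\tilde\Pi h_1\|_2\le\rho^{N/2}\|u\|_\infty\|h_1\|_1\le Ct\rho^{N/2}$. So $\tilde\Pi$ contributes an exponentially small amount to $\langle h_1,\tilde Rh_2\rangle$.

Let $p^J$ and $\lambda^J$ be the approximations of $p$ and $\lambda$ from Lemma~\ref{class}. If $\delta$ is small, they are holomorphic for $|s|\le5/t$ and equal $p(0)+O(1/t)$ and $\lambda_{1,0}+O(1/t)$ there. On $[0,1/t]$ they differ from $p$ and $\lambda$ by $O(2^{-J})$. We define
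\[
M_t(\zeta)=p^J(s)^2\bigg(\Theta_t(s)-2e^{4\zeta}\sum_{j<J}\frac{(-1)^j\langle h_1,\cB^jh_2\rangle}{(m-\lambda^J(s))^{j+1}}\bigg).
\]
This function is holomorphic and uniformly bounded on $U$, and \eqref{Ma} follows from \eqref{red}. By Lemma~\ref{iter}, the terms with $j\ge1$ add up to $O(t^{-2})$ on $U$. The function $(p^J)^2\Theta_t$ is holomorphic on the whole disc. So by \eqref{b}, the limit in \eqref{Mb} equals
\[
-2p(0)^2\,b\oint_{|\zeta-\pi i|=1}\frac{e^{4\zeta}}{\mathfrak m(\zeta)}\,d\zeta\ne0.\qedhere
\]
\end{proof}

In the final step we use the two-constants theorem \cite[Section 4.3]{R}. It states that a bounded holomorphic function with $|F|\le M_1$ on a part $E$ of the boundary and $|F|\le M_2$ on the rest satisfies $|F|\le M_1^{\theta}M_2^{1-\theta}$, where $\theta$ is the harmonic measure of $E$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume that $\omega_k$ is nondecreasing and at least $1$. By Remark~\ref{unif}, the sets
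\[
\mathcal F_M=\{W\in\cU:\ |a_k(\Omega_W)|\le(M\omega_k)^k\text{ for all }k\ge1\},\qquad M\in\N,
\]
are closed in $\cU$. By Baire's theorem, it suffices to show that they have empty interior. Suppose that $W$ is an interior point of $\mathcal F_M$, and let $\Omega=\Omega_W$ as above. Then there is $l\in\N$ such that the bounds defining $\mathcal F_M$ hold for $\Phi_\eps\Omega$ whenever $\Phi_\eps-\mathrm{id}$ is sufficiently small in $C^l$.

Put $\epsilon=\rho^{l+N+3}$, and let $\Delta$ denote the mixed difference
\[
\Delta F=F(\epsilon,\epsilon)-F(\epsilon,0)-F(0,\epsilon)+F(0,0).
\]
For large $t$, the bounds hold for all four domains involved. Write $\epsilon^{-2}\rho^{-N-2}=e^{Lt}$, where $L=2l+3N+8$. By Proposition~\ref{model}, we have $\Delta\Lambda=\epsilon^2(\Lambda_{12}+O(\epsilon))$, and therefore
\[
e^{Lt}\Delta\Lambda(\cdot\,;\zeta/t)=M_t(\zeta)+O(e^{-ct})\qquad\text{for }\zeta\in[0,1].
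\]
Let $K=\lceil(L+1)t\rceil+1$ and
\[
P_t(\zeta)=e^{Lt}\,\frac s{c_{N,s}}\sum_{k=1}^{K-1}\Delta a_k\,s^{k-1},\qquad s=\zeta/t.
\]
Theorem~\ref{thm2}(i) holds uniformly for the four domains, by Remark~\ref{unif}. So this truncation causes an error of at most $Ce^{Lt}(AKs)^{K-1}$. Fix $\zeta_0\in(0,1]$ so small that $AK\zeta_0/t\le1/e$ for all large $t$. Then
\begin{equation}\label{seg}
|P_t-M_t|\le Ce^{-ct}\qquad\text{on }[0,\zeta_0].
\end{equation}
In particular, $P_t$ is uniformly bounded on this segment.

On the other hand, $s/c_{N,s}$ is holomorphic for $|s|<1$. The bounds for $a_k$ show that $|P_t|\le Cte^{Lt}$ on the disc of radius $r_t=t/(2M\omega_K)$, and $r_t\to\infty$ because $\omega_K=o(K)$. In $\{|\zeta|<r_t\}\setminus[0,\zeta_0]$, the harmonic measure of the outer circle tends to zero uniformly on $\{|\zeta|\le5\}$. The two-constants theorem thus gives $|P_t|\le e^{o(t)}$ for $|\zeta|\le5$.

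We apply the same theorem to $P_t-M_t$ in the fixed domain $U\setminus[0,\zeta_0]$. By \eqref{seg}, we get $|P_t-M_t|\le e^{-c't}$ on the circle $|\zeta-\pi i|=1$, for some $c'>0$ and all large $t$. Since $P_t$ is holomorphic inside this circle,
\[
t\oint M_t\,d\zeta=t\oint(M_t-P_t)\,d\zeta\to0.
\]
This contradicts \eqref{Mb}. Hence $\Omega_W$ has the asserted property for a residual set of $W\in\cU$.
\end{proof}

\end{document}
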